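\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{Small objects in the homotopy category of injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}\nolimits}
\newcommand{\Inj}{\operatorname{Inj}\nolimits}
\newcommand{\Proj}{\operatorname{Proj}\nolimits}
\newcommand{\proj}{\operatorname{proj}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\HOM}{\operatorname{\mathcal H\mathit{om}}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
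\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\lto}{\longrightarrow}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\p{\phi}
\def\s{\sigma}
\def\Si{\Sigma}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}

\begin{document}

\begin{abstract}
Neeman proved that the homotopy category of projective modules over any
ring is $\aleph_1$-compactly generated, and that the homotopy category
of injective modules is $\a$-compactly generated for some cardinal
$\a$. We show that no single $\a$ works for all rings, by computing the
optimal value for a class of local rings with radical square zero. For
an arbitrary ring, we determine the compact objects and give a module
theoretic criterion for compact generation.
\end{abstract}
\maketitle

\section{Introduction}

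Let $R$ be an associative ring and let $\Mod R$ be the category of right
$R$-modules. We are interested in the homotopy categories
$$\bfK(\Proj R)\quad\textrm{and}\quad\bfK(\Inj R)$$
of unbounded complexes of projective and of injective modules. Under
finiteness conditions, the two behave alike. The second is compactly
generated when $R$ is right noetherian, by a theorem of Krause
\cite[Proposition~2.3]{K2}, and more generally when $R$ is right
coherent, by work of \v S\v tov\'\i\v cek \cite{S}. The first is
compactly generated when $R$ is left coherent, by results of
J{\o}rgensen \cite{J} and Neeman \cite{N2}.

For arbitrary rings one needs larger generators. Given a regular
cardinal $\a$, an object of a triangulated category is {\em $\a$-small}
if each map from it to a coproduct factors through a subcoproduct with
fewer than $\a$ terms. An {\em $\a$-compactly generated} category has a
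generating set of such objects; see Definition~\ref{de:gen}. Neeman
proved that $\bfK(\Proj R)$ is $\aleph_1$-compactly generated for every
ring \cite{N2}. Later he proved that $\bfK(\Inj R)$ is $\a$-compactly
generated for a sufficiently large $\a$ which depends on $R$ \cite{N3}.
This leaves the problem whether $\aleph_1$, or any other fixed cardinal,
suffices on the injective side. To our knowledge it has not been
decided. Our main result shows that the answer is negative.

\begin{thm}\label{th:main}
Let $D$ be a division ring, let $V$ be a $D$-bimodule, and let
$R=D\oplus V$ be the trivial extension, with $V^2=0$. The following are
equivalent for a regular cardinal $\a$.
\begin{enumerate}
\item The category $\bfK(\Inj R)$ is $\a$-compactly generated.
\item Each non-zero object in $\bfK(\Inj R)$ receives a non-zero map
from an $\a$-small object.
\item The dimension of $V$ as a right $D$-module is less than $\a$.
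\end{enumerate}
\end{thm}

\begin{cor}\label{co:main}
For every regular cardinal $\a$ there is a local ring $R$ such that
$\bfK(\Inj R)$ is not $\a$-compactly generated. One can choose $R$ to be
commutative, or to be left artinian of length two.
\end{cor}

In particular, when $\a$ is uncountable, such a category $\bfK(\Inj R)$
is not equivalent to $\bfK(\Proj R')$ for any ring $R'$.

For $\a=\aleph_0$ we can treat all rings. Write $\bfK^c(\Inj R)$ for the
full subcategory of compact objects. We view the homotopy category
$\bfK^{-,b}(\proj R)$ of bounded above complexes of finitely generated
projectives with bounded cohomology as a full subcategory of
$\bfD(\Mod R)$. A module is {\em of type $\FP$} if it has a resolution by
finitely generated projectives.

\begin{thm}\label{th:compact}
Let $R$ be any ring.
\begin{enumerate}
\item The canonical functor $\bfK(\Inj R)\to\bfD(\Mod R)$ induces an
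equivalence
$$\bfK^c(\Inj R)\stackrel{\sim}\lto\bfK^{-,b}(\proj R).$$
\item The category $\bfK(\Inj R)$ is compactly generated if and only if
the following holds. Whenever $0\to N\to E\to N\to 0$ is exact, $E$ is
injective, and $\Ext^1_R(M,N)=0$ for all $M$ of type $\FP$, the module
$N$ is injective.
\end{enumerate}
\end{thm}

Let us compare this with earlier work. For noetherian and coherent
rings, part (1) is contained in \cite{K2} and \cite{S}. The counterpart
for $\bfK(\Proj R)$ over any ring is due to Neeman, who also used the
trivial extension of a field by an infinite dimensional space to show
that $\bfK(\Proj R)$ need not be compactly generated \cite{N2}. The
modules $N$ satisfying the above $\Ext$ condition are the absolutely
clean modules of Bravo, Gillespie, and Hovey \cite{BGH}. Gillespie showed
that the modules of type $\FP$ give rise to a compactly generated
subcategory of $\bfK(\Inj R)$, formed by the AC-injective complexes
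\cite{G}. The new point in part (1) is that there are no further compact
objects.

The case of uncountable $\a$ requires a different argument. A compact
object is bounded below, up to isomorphism, and can be studied in the
derived category. An $\aleph_1$-small object need not be bounded below,
and it may be acyclic. For the rings in Theorem~\ref{th:main}, we
construct from each non-zero acyclic complex a map into a large
coproduct. Its components vanish in the derived category. We show that
they are non-zero by means of a test complex, in which a null homotopy
would produce an infinite branch in a well-founded tree. For uncountable
$\a$ and general rings we obtain only a sufficient condition
(Proposition~\ref{pr:upper}), not a characterization.

The paper is organized as follows. Section~\ref{se:cop} describes
coproducts in $\bfK(\Inj R)$ and gives the upper bound for $\a$.
Theorem~\ref{th:compact} is proved in Section~\ref{se:com}. In
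Section~\ref{se:triv} we turn to trivial extensions, and the test
complex is constructed in Section~\ref{se:test}. The final
Section~\ref{se:low} contains the proof of Theorem~\ref{th:main} and
the examples.

\section{Coproducts of complexes of injectives}\label{se:cop}

We fix a ring $R$. For complexes $X,Y$ of $R$-modules, $\HOM(X,Y)$
denotes the Hom complex and $\Hom_\bfK(X,Y)$ its cohomology in degree
zero. Modules are viewed as complexes in degree zero. The symbol
$\bigoplus$ is reserved for degreewise direct sums, while $\coprod$
denotes the coproduct in $\bfK(\Inj R)$. The two differ in general,
because a direct sum of injectives need not be injective.

A complex $C$ is called {\em coacyclic} if $\HOM(C,Y)$ is acyclic for
every complex $Y$ of injectives. Contractible complexes are coacyclic.
So are bounded below acyclic complexes, since a null homotopy can be
constructed degree by degree. Every coacyclic complex is acyclic, as one
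sees by taking for $Y$ an injective cogenerator.

\begin{lem}\label{le:chain}
The union of a continuous well-ordered chain of coacyclic complexes is
coacyclic. If two terms of a short exact sequence of complexes are
coacyclic, then so is the third.
\end{lem}
\begin{proof}
Let $Y$ be a complex of injectives. The functor $\HOM(-,Y)$ is exact,
and this gives the second assertion. For the first, let
$C=\bigcup_\b C_\b$. The maps $\HOM(C_{\b+1},Y)\to\HOM(C_\b,Y)$ are
surjective with acyclic kernels. Given a cocycle in $\HOM(C,Y)$, we can
therefore choose compatible primitives for its restrictions to the
$C_\b$, by transfinite induction.
\end{proof}

The inclusion $\bfK(\Inj R)\to\bfK(\Mod R)$ is known to have a left
adjoint; see \cite{B,N3}. We recall a construction, since we need its
details. Fix a regular cardinal $\a$ such that every right ideal is
generated by fewer than $\a$ elements. For a module $M$, let
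$\Delta^n(M)$ be the contractible complex $M\xrightarrow{1}M$ in degrees
$n$ and $n+1$. Given a complex $Y$, a map from a right ideal $\fa$ to
$Y^n$ is the same as a chain map $\Delta^n(\fa)\to Y$, and we may form
the pushout along $\Delta^n(\fa)\to\Delta^n(R)$. Do this successively for
all such maps, and repeat the whole process $\a$ times. The result is a
continuous chain
\begin{equation}\label{eq:cells}
Y=Y_0\subseteq Y_1\subseteq\cdots\subseteq\bigcup_\b Y_\b=LY
\end{equation}
with factors of the form $\Delta^n(R/\fa)$. The components of $LY$ are
injective by Baer's criterion, and $LY/Y$ is coacyclic by
Lemma~\ref{le:chain}. Thus $Y\to LY$ is the unit of a left adjoint
$$L\colon\bfK(\Mod R)\lto\bfK(\Inj R).$$
The functor $L$ is exact and preserves coproducts, and we have
$$\coprod_jX_j=L\Big(\bigoplus_jX_j\Big)$$
in $\bfK(\Inj R)$. The unit is a quasi-isomorphism, so cohomology
preserves these coproducts. When $Y$ is bounded below, $LY$ is
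isomorphic to an injective resolution $iY$.

\begin{defn}\label{de:gen}
Let $\a$ be a regular cardinal. A triangulated category $\T$ with
coproducts is {\em $\a$-compactly generated} if it has a set $\G$ of
objects, closed under shifts, with the following properties.
\begin{enumerate}
\item[(G1)] Every non-zero object receives a non-zero map from an object
in $\G$.
\item[(G2)] Every map $G\to\coprod_{j\in J}X_j$ with $G\in\G$ factors
through a coproduct of maps $G_j\to X_j$ with $G_j\in\G$, where $j$ runs
through a subset of $J$ of cardinality less than $\a$.
\end{enumerate}
\end{defn}

We refer to \cite{N1,K1} for this notion and its equivalent
formulations. The objects in $\G$ are $\a$-small, and for $\a=\aleph_0$
one recovers compact generation. The next result is a version of
Neeman's theorem \cite{N3} with an explicit cardinal. Its proof uses the
closed sets familiar from Hill's lemma.

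\begin{prop}\label{pr:upper}
Let $\a$ be a regular cardinal such that every right ideal of $R$ is
generated by fewer than $\a$ elements. Then $\bfK(\Inj R)$ is
$\a$-compactly generated.
\end{prop}
\begin{proof}
Let $\C$ be the class of complexes $C$ such that $\bigoplus_nC^n$ has
fewer than $\a$ generators. Our assumption implies that $\C$ is closed
under subcomplexes. Let $\G$ be a representative set of the objects $LC$
with $C\in\C$.

Suppose $X\in\bfK(\Inj R)$ receives no non-zero map from $\G$. Then $X$
is acyclic, and
$$\Ext^1_R(R/\fa,Z^nX)\cong\Hom_\bfK(R/\fa,\Si^{n+1}X)=0$$
for all $\fa$ and $n$. Thus all cycles are injective and $X$ is
contractible. This proves (G1).

For (G2), put $Y=\bigoplus_jX_j$ and fix a chain map $f\colon C\to LY$
with $C\in\C$. In (\ref{eq:cells}) we have $Y_{\b+1}=Y_\b+\Delta_\b$,
where $\Delta_\b\in\C$ is the image of some $\Delta^n(R)$. Call a set $B$
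of indices {\em closed} if
$$Y_\b\cap\Delta_\b\subseteq Y+\sum_{\g\in B,\,\g<\b}\Delta_\g
\quad\textrm{for all}\quad\b\in B.$$
Unions of closed sets are closed. Since $Y_\b\cap\Delta_\b$ belongs to
$\C$ and $\a$ is regular, an induction shows that each index lies in a
closed set of cardinality less than $\a$. So there is a closed set $B$
of cardinality less than $\a$ such that $f(C)$ is contained in
$Y_B=Y+\sum_{\b\in B}\Delta_\b$. The complex $Y_B/Y$ has a continuous
filtration with factors $Y_{\b+1}/Y_\b$ for $\b\in B$, and is therefore
coacyclic.

Put $C'=f(C)+\sum_{\b\in B}\Delta_\b$. Then $C'\cap Y$ belongs to $\C$.
It is thus contained in a subcomplex $C''=\bigoplus_{j\in J'}C_j$ of $Y$,
with $|J'|<\a$ and $C_j\subseteq X_j$ in $\C$. We have
$(C'+C'')/C''\cong Y_B/Y$, and so $LC''\to L(C'+C'')$ is invertible. It
follows that the map $LC\to LY$ induced by $f$ factors through
$LC''=\coprod_{j\in J'}LC_j$.
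\end{proof}

\section{Compact objects}\label{se:com}

In this section $R$ is an arbitrary ring. We begin with a supply of
compact objects; compare \cite{G,S}.

\begin{lem}\label{le:fp}
Let $M$ be a module of type $\FP$. Then $iM$ is compact in
$\bfK(\Inj R)$.
\end{lem}
\begin{proof}
Choose a resolution $P\to M$ by finitely generated projectives, and put
$P^*=\Hom_R(P,R)$. For a complex $Y$ of injectives, each sequence
$$0\lto\Hom_R(M,Y^n)\lto Y^n\otimes_RP_0^*\lto
Y^n\otimes_RP_1^*\lto\cdots$$
is exact. The direct sum totalization of these sequences is acyclic,
because the rightmost component of a cocycle can always be removed by
subtracting a boundary. Thus
$$\Hom_\bfK(iM,Y)\cong\Hom_\bfK(M,Y)\cong H^0(Y\otimes_RP^*).$$
If $C$ is coacyclic, then $C\otimes_RP^*$ is acyclic. In fact, its
character dual is the Hom complex from $C$ to the complex of injectives
$\Hom_\bbZ(P^*,\bbQ/\bbZ)$. Therefore $H^0(-\otimes_RP^*)$ inverts each
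map $\bigoplus_jX_j\to\coprod_jX_j$. This functor preserves direct sums,
and the assertion follows.
\end{proof}

\begin{lem}\label{le:union}
Let $X$ be compact in $\bfK(\Inj R)$, and let a module $M$ be the union
of a well-ordered chain of submodules $(M_\b)_{\b<\tau}$. Then every map
$X\to iM$ factors through some $iM_\b$.
\end{lem}
\begin{proof}
Consider the bar resolution $B\to M$ of the direct system, with
$$B_p=\bigoplus_{\b_0\leqslant\cdots\leqslant\b_p<\tau}M_{\b_0}.$$
For $\s\leqslant\tau$, let $C_\s$ be the augmented bar complex of
$(M_\b)_{\b<\s}$, with augmentation to $\bigcup_{\b<\s}M_\b$. The $C_\s$
form a continuous chain. If $\s$ is a successor, then the index set has
a largest element and $C_\s$ is contractible. Lemma~\ref{le:chain} shows
by induction that all $C_\s$ are coacyclic. In particular,
$LB\cong iM$.

The functor $H=\Hom_\bfK(X,L-)$ on $\bfK(\Mod R)$ is homological and
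preserves coproducts. The complex $B$ is the homotopy colimit of its
subcomplexes $B_{\leqslant p}$, so $H(B)=\varinjlim_pH(B_{\leqslant p})$.
This filtration starts at $p=0$ and yields a convergent spectral sequence
$$E^1_{pq}=H(\Si^{-q}B_p)\Longrightarrow H(\Si^{-p-q}B).$$
The rows of $E^1$ are the bar complexes of the direct systems
$H(\Si^{-q}M_\b)$. Direct limits of abelian groups are exact, so
$E^2_{pq}=0$ for $p>0$. We obtain $H(M)\cong\varinjlim_\b H(M_\b)$.
\end{proof}

\begin{lem}\label{le:bounded}
Let $X$ be compact in $\bfK(\Inj R)$.
\begin{enumerate}
\item $X$ is isomorphic to a bounded below complex of injectives.
\item $H^nX=0$ for almost all $n$.
\item If $H^nX=0$ for all $n>b$, then $H^bX$ is finitely generated.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In $\bfK(\Mod R)$, the complex $X$ is the homotopy colimit of its
brutal truncations $X^{\geqslant -n}$. Applying $L$, we see that the same
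holds in $\bfK(\Inj R)$. So the identity of $X$ factors through some
$X^{\geqslant -n}$. It follows that $X$ is K-injective and has bounded
below cohomology. This gives (1).

(2) Put $C^n=\Coker(X^{n-1}\to X^n)$. The projections define a chain map
$X\to\bigoplus_n\Si^{-n}C^n$ which is injective in cohomology. The
induced map $X\to\coprod_n\Si^{-n}iC^n$ factors through a finite
subcoproduct, and (2) follows.

(3) We may assume $b=0$. Put $M=H^0X$. Truncation gives a map $X\to iM$
which induces the identity on $H^0$. If $M$ is not finitely generated,
then a generating set of least cardinality exhibits $M$ as the union of
a well-ordered chain of proper submodules. This contradicts
Lemma~\ref{le:union}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
(1) The functor $\bfK^c(\Inj R)\to\bfD(\Mod R)$ is fully faithful by
Lemma~\ref{le:bounded}(1). An object in $\bfK^{-,b}(\proj R)$ is
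quasi-isomorphic to a bounded complex of modules of type $\FP$. Its
injective resolution is therefore compact, by Lemma~\ref{le:fp}.

Conversely, let $X$ be compact. By Lemma~\ref{le:bounded}, its cohomology
is bounded, say zero above degree $b$, and there is a map
$\Si^{-b}iR^r\to X$ with $r$ finite which is surjective on $H^b$. The
cone is compact and has no cohomology above degree $b-1$. Repeating this
step constructs, one degree at a time, a bounded above complex of
finitely generated free modules which is quasi-isomorphic to $X$.

(2) By part (1), a complex $X$ of injectives receives no non-zero map
from a compact object if and only if $\Hom_R(M,X)$ is acyclic for all $M$
of type $\FP$. This means that $X$ is acyclic and $\Ext^1_R(M,Z^nX)=0$
for all such $M$ and all $n$. A sequence $0\to N\to E\to N\to0$ as in the
theorem yields a periodic complex of this kind, which is contractible
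only if $N$ is injective. Conversely, such a complex $X$ yields a
sequence with $N=\prod_nZ^nX$ and $E=\prod_nX^n$. If $N$ is injective,
then $X$ is contractible.
\end{proof}

\begin{exm}
Let $G$ be a group and $k$ a commutative ring. An injective resolution of
the trivial module is compact in $\bfK(\Inj kG)$ precisely when $G$ is of
type $\FP$ over $k$.
\end{exm}

\section{Trivial extensions}\label{se:triv}

From now on, $D$ is a division ring, $V$ is a $D$-bimodule, and
$R=D\oplus V$ with $V^2=0$. Vector spaces are right $D$-modules, and we
also view them as $R$-modules annihilated by $V$. We assume that the
dimension $\kappa$ of $V$ is infinite. Fix a basis $(e_j)_{j<\kappa}$ with
coordinate functionals $\e_j\colon V\to D$.

For a vector space $W$, put
$$TW=\Hom_D(V,W),\quad\textrm{with}\quad(\p d)(v)=\p(dv)
\quad\textrm{for}\quad d\in D.$$
The module $E(W)=\Hom_D(R,W)$ is injective. We identify it with
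$W\oplus TW$, where $v\in V$ acts by
$$(w,\p)v=(\p(v),0).$$
Its socle is $W$. Every $R$-module has an essential socle, so every
injective module is of the form $E(W)$. By adjunction, the $R$-linear
maps $E(W)\to E(W')$ are precisely the maps
\begin{equation}\label{eq:maps}
(w,\p)\longmapsto(a(w)+b(\p),\,a\circ\p),
\end{equation}
where $a\colon W\to W'$ and $b\colon TW\to W'$ are $D$-linear.

A family of vector spaces $W^n$ and linear maps
$\mu_n\colon TW^n\to W^{n+1}$, for $n\in\bbZ$, defines a complex $X(W)$
by
$$X(W)^n=E(W^n)\quad\textrm{and}\quad d(w,\p)=(\mu_n\p,0).$$
Its cycles in degree $n$ are $W^n\oplus\Ker\mu_n$, and its boundaries are
$\Im\mu_{n-1}$.

\begin{lem}\label{le:min}
\begin{enumerate}
\item Every object in $\bfK(\Inj R)$ is isomorphic to some $X(W)$.
\item $X(W)$ is acyclic if and only if all $\mu_n$ are bijective.
\item $X(W)$ is contractible if and only if all $W^n$ are zero.
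\item There is a non-zero acyclic object in $\bfK(\Inj R)$.
\end{enumerate}
\end{lem}
\begin{proof}
A complex of injectives is the direct sum of a contractible complex and
a complex $X$ such that $Z^nX$ is essential in $X^n$ for all $n$; see
\cite[Lemma~B.1 and Proposition~B.2]{K2}. The differential of $X$ kills
the socle, so it has $a=0$ in (\ref{eq:maps}). This proves (1). Part (2)
follows from the description of cycles and boundaries. For (3), note
that $\Hom_R(D,X(W))$ has components $W^n$ and zero differential.

For (4), take a vector space $W$ of dimension $\nu=2^{\kappa+|D|}$. Then
$TW$ has cardinality $\nu^\kappa=\nu>|D|$, and therefore dimension $\nu$.
Put $W^n=W$ for all $n$, and choose for $\mu_n$ any isomorphism.
\end{proof}

\begin{lem}\label{le:iD}
The object $iD$ is not $\a$-small for any regular cardinal
$\a\leqslant\kappa$.
\end{lem}
\begin{proof}
The extension $0\to V\to R\to D\to 0$ gives a map
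$$iD\lto\Si iV=\coprod_{j<\kappa}\Si iD.$$
Its $j$th component is the class of the extension with middle term
$R/\Ker\e_j$. This module is not annihilated by $V$. Thus all components
are non-zero.
\end{proof}

\begin{lem}\label{le:summand}
Suppose that all $\mu_m$ are injective and that $\mu_{n-1}$ is not
surjective. Then $\Si^{-n}iD$ is a direct summand of $X(W)$.
\end{lem}
\begin{proof}
We have $\Si^{-n}iD\cong X(W')$, where $W'^m=0$ for $m<n$, while
$W'^m=T^{m-n}D$ and $\mu'_m$ is the identity for $m\geqslant n$. Choose
$u\in W^n$ and a functional $a^n\colon W^n\to D$ with $a^n(u)=1$ and
$a^n\mu_{n-1}=0$. Put $a^m=0$ for $m<n$. Since the $\mu_m$ are injective,
we can successively choose $a^{m+1}\colon W^{m+1}\to W'^{m+1}$ with
$a^{m+1}\mu_m=T(a^m)$ for $m\geqslant n$. These maps, with $b=0$, define
a chain map $X(W)\to X(W')$. The element $u$ gives a chain map
$\Si^{-n}D\to X(W)$, and the composite is the injective resolution
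$\Si^{-n}D\to X(W')$. Now apply $L$.
\end{proof}

\section{A test complex}\label{se:test}

We keep the notation of the previous section. Our aim is to show that
acyclic complexes are never small. Let
$$A=D\oplus V\oplus(V\otimes_DV)\oplus\cdots$$
be the tensor algebra of $V$. The group $\Hom_D(A,D)$ of right $D$-linear
functionals is a right $A$-module via $(gs)(t)=g(st)$.

\begin{defn}
A functional $g\in\Hom_D(A,D)$ is {\em well-founded} if for every
sequence $v_1,v_2,\ldots$ in $V$ there is some $m$ such that
$gv_1\cdots v_m=0$.
\end{defn}

The well-founded functionals form an $A$-submodule $F$. The projection
$\pi\colon A\to D$ belongs to $F$, since $(\pi c)v=0$ for all $c\in D$
and $v\in V$. For $\p\in TF$, we define a functional $\mu\p$ by
\begin{equation}\label{eq:mu}
(\mu\p)(1)=0\quad\textrm{and}\quad(\mu\p)(v\otimes t)=\p(v)(t)
\quad\textrm{for}\quad v\in V,\ t\in A.
\end{equation}
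Thus $(\mu\p)v=\p(v)$ lies in $F$ for all $v$, and this implies that
$\mu\p$ is well-founded. We obtain a $D$-linear map $\mu\colon TF\to F$.
The {\em test complex} is the complex of injectives $X(F)$ which is given
by $F$ and $\mu$ in every degree.

\begin{prop}\label{pr:acyclic}
Let $X$ be a non-zero acyclic object in $\bfK(\Inj R)$. Then there is a
map from $X$ to a coproduct of $\kappa$ objects all of whose components
are non-zero. In particular, $X$ is not $\a$-small for any regular
cardinal $\a\leqslant\kappa$.
\end{prop}
\begin{proof}
By Lemma~\ref{le:min}, we may assume $X=X(W)$ with all $\mu_n$ bijective.
After a shift, we may also assume $W^0\neq0$. For $x\in W^{n+1}$ and
$v\in V$, put
$$x*v=(\mu_n^{-1}x)(v)\in W^n.$$
If $x\neq0$, then $x*v\neq0$ for some $v$. So there are $v_1,v_2,\ldots$
in $V$ and non-zero elements $w_m\in W^{-m}$ such that
$$w_m=w_{m-1}*v_m\quad\textrm{for all}\quad m\geqslant1.$$
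Choose functionals $W^n\to D$, all denoted by $f$, such that $f(w_m)=1$
for all $m\geqslant0$.

{\em Step 1: the map.} For a module $M$, let $M_\bullet$ be the complex
with $M$ in every degree and zero differential. We have a chain map
$$p\colon X\lto D_\bullet,\quad(w,\p)\longmapsto f(\mu_n\p).$$
For every complex $Y$ of injectives, the exact sequence
$0\to V_\bullet\to R_\bullet\to D_\bullet\to0$ remains exact under
$\HOM(-,Y)$. This yields a connecting map
$$\partial\colon\Hom_\bfK(V_\bullet,Y)\lto\Hom_\bfK(D_\bullet,\Si Y)$$
which is natural in $Y$. Apply it to the unit
$\eta\colon V_\bullet\to LV_\bullet$. The basis of $V$ identifies
$V_\bullet$ with $\bigoplus_{j<\kappa}D_\bullet$, and we obtain
$$\psi=\partial(\eta)\circ p\colon X\lto\Si LV_\bullet
=\coprod_{j<\kappa}\Si LD_\bullet.$$
Fix $j<\kappa$ and put $\e=\e_j$. We claim that the component $\psi_j$ is
non-zero.

{\em Step 2: passage to the test complex.} Let $Y=X(F)$, and consider the
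chain map
$$q\colon D_\bullet\lto Y,\quad c\longmapsto(\pi c,0).$$
It extends to a map $\bar q\colon LD_\bullet\to Y$. The naturality of
$\partial$ gives
$$\Si\bar q\circ\psi_j=\partial(q\circ\e)\circ p.$$
We compute the right hand side. Define $\p_\e\in TF$ by
$\p_\e(v)=\pi\e(v)$, and put $\bar\e=\mu\p_\e$. In each degree, the map
$q\circ\e\colon V\to E(F)$ extends to $R$ by $1\mapsto(0,\p_\e)$. The
differential of $Y$ sends this element to $(\bar\e,0)$. Therefore
$\Si\bar q\circ\psi_j$ is represented by the cocycle
$$\theta\in\HOM(X,Y)^1,\quad\theta(w,\p)=(\bar\e f(\mu_n\p),0).$$
It suffices to show that $\theta$ is not a coboundary.

{\em Step 3: an infinite branch.} Suppose $\theta=hd-dh$ for some $h$ of
degree zero. Write each $h^n$ in the form (\ref{eq:maps}), and denote all
the resulting maps $W^n\to F$ by $a$. Then
$$a(\mu_n\p)=\mu(a\circ\p)+\bar\e f(\mu_n\p)
\quad\textrm{for all}\quad\p\in TW^n.$$
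Every $x\in W^{n+1}$ is of the form $\mu_n\p$, with $\p(v)=x*v$. Using
(\ref{eq:mu}), we get for all $x$ and all $v\in V$
\begin{equation}\label{eq:rec}
a(x)(1)=0\quad\textrm{and}\quad a(x)v=a(x*v)+\pi\e(f(x)v).
\end{equation}
These two identities imply
$$a(w_m)(e_j)=(a(w_m)e_j)(1)=a(w_m*e_j)(1)+\e(e_j)=1$$
for all $m$. Now put $g=a(w_0)$. Since $V$ annihilates $\pi D$, an
induction based on (\ref{eq:rec}) shows that
$$gv_1\cdots v_m\in a(w_m)+\pi D.$$
The functionals in $\pi D$ vanish at $e_j$. Thus $gv_1\cdots v_m$ takes
the value $1$ at $e_j$ for every $m$. This is impossible, because $g$
belongs to $F$.
\end{proof}

\section{The lower bound}\label{se:low}

It remains to pass from acyclic complexes to arbitrary ones. For $X$ in
$\bfK(\Inj R)$, let $\bar H^nX$ be the quotient of $H^nX$ by the classes
of those cycles which are annihilated by $V$. This defines a functor to
vector spaces, and
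$$\bar H^nX(W)=\Ker\mu_n.$$

\begin{lem}\label{le:kernel}
Let $\a$ be a regular cardinal and let $X$ be $\a$-small. Then
$\bar H^nX$ has dimension less than $\a$ for all $n$.
\end{lem}
\begin{proof}
Let $X=X(W)$. The projection $E(W^n)\to TW^n$ induces a map
$X\to\Si^{-n}i(TW^n)$, whose image in $n$th cohomology is $\Ker\mu_n$.
The target is a coproduct of copies of $\Si^{-n}iD$, and the map factors
through fewer than $\a$ of them.
\end{proof}

\begin{prop}\label{pr:orth}
Let $\a\leqslant\kappa$ be a regular cardinal. Then $\Hom_\bfK(X,Y)=0$
whenever $X$ is $\a$-small and $Y$ is acyclic in $\bfK(\Inj R)$.
\end{prop}
\begin{proof}
First let $\a=\aleph_0$. The kernel of a projective cover of a module of
type $\FP$ is semisimple and again of type $\FP$. It must be zero, since
$D$ is not finitely presented. So all modules of type $\FP$ are free. By
Theorem~\ref{th:compact}, $X$ lies in the thick subcategory generated by
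$iR$, and we have $\Hom_\bfK(\Si^{-n}iR,Y)=H^nY=0$.

Now let $\a$ be uncountable. The $\a$-small objects form a triangulated
subcategory which is closed under coproducts of fewer than $\a$ objects
\cite[Section~4.1]{N1}. It is clearly closed under direct summands. We
construct a sequence of $\a$-small objects
$$X=X_0\lto X_1\lto X_2\lto\cdots$$
as follows. Given $X_m$, Lemma~\ref{le:kernel} provides fewer than $\a$
homogeneous cohomology classes which span $\bigoplus_n\bar H^nX_m$. They
define a map to $X_m$ from a coproduct of shifts of $iR$, and $X_{m+1}$
is its cone. Thus $\bar H^nX_m\to\bar H^nX_{m+1}$ is zero for all $n$.

The homotopy colimit $X'$ of this sequence is $\a$-small. Each class in
$H^nX'$ comes from some $H^nX_m$, and therefore $\bar H^nX'=0$. Writing
$X'\cong X(W)$, we see that all $\mu_n$ are injective. They are also
surjective, by Lemmas~\ref{le:iD} and \ref{le:summand}. So $X'$ is
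acyclic, and Proposition~\ref{pr:acyclic} forces $X'=0$.

On the other hand, $\Hom_\bfK(-,\Si^nY)$ inverts each map
$X_m\to X_{m+1}$, since $Y$ is acyclic. The Milnor sequence gives
$\Hom_\bfK(X,Y)\cong\Hom_\bfK(X',Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (1) $\Rightarrow$ (2) holds by definition. If (3) fails,
then $\kappa=\dim V$ is infinite and $\a\leqslant\kappa$. By
Lemma~\ref{le:min} there is a non-zero acyclic object, and
Proposition~\ref{pr:orth} shows that it violates (2). Finally, every
proper right ideal of $R$ is a subspace of $V$. So (3) implies (1) by
Proposition~\ref{pr:upper}.
\end{proof}

The following two examples, with $\kappa=\a$, establish
Corollary~\ref{co:main}.

\begin{exm}
Let $k$ be a field and $\kappa$ an infinite cardinal. For the commutative
local ring
$$R=k[x_j\mid j<\kappa]/(x_jx_l\mid j,l<\kappa),$$
the least regular cardinal $\a$ such that $\bfK(\Inj R)$ is
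$\a$-compactly generated is $\kappa^+$. Taking $k$ finite and
$\kappa=\aleph_0$, we obtain a countable commutative ring for which
$\bfK(\Inj R)$ is not compactly generated.
\end{exm}

\begin{exm}
Let $D=\bbQ(t_j\mid j<\kappa)$ with $\kappa$ infinite, and let
$\s\colon D\to D$ be the endomorphism sending each $t_j$ to $t_j^2$. The
squarefree monomials form a basis of $D$ over $\s(D)$, so this extension
has degree $\kappa$. Let $V=D$, with the usual left action and with right
action through $\s$. Then $R=D\oplus V$ has length two as a left module.
The homotopy category of injective left $R$-modules is therefore
compactly generated. The homotopy category of injective right $R$-modules
is $\a$-compactly generated only for $\a>\kappa$.
\end{exm}

\end{document}
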